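\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,lined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=green!50!black]{hyperref}
\usepackage{xcolor}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
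\DeclareMathOperator{\tr}{tr}

\title{Full-memory Anderson acceleration converges globally\\
at the rate of the best preconditioned fixed point iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson acceleration (AA) with a sliding window can diverge on smooth contractive mappings, and it is usually globalized by testing and rejecting steps. We prove that no such test is needed if the whole history is kept and the columns of the least-squares problem are scaled by the step lengths. Let $F=G-I$ be the residual of a Lipschitz mapping $G$ on $\R^n$, and suppose that $I+PF$ is contractive with factor $\rho$ for some matrix $P$, which is unknown to the algorithm. Then, for every positive Tikhonov parameter, AA converges from every starting point with $r$-linear factor at most $\rho$. No differentiability and no bound on the Anderson coefficients are assumed, and $G$ itself need not be contractive. If $G$ is continuously differentiable near its fixed point, the convergence is $r$-superlinear. The same holds for unregularized AA with minimum-norm coefficients, unless a step is exactly zero. We also obtain dimension-free bounds, global convergence with restarts, a residual bound $O(\log N/N)$ for anchored nonexpansive mappings, and a weighting rule that competes with all preconditioners in all inner product norms at once. The proofs rest on a determinant identity that converts the fitting error of the underlying regression into a bound on the true residual.
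\end{abstract}

\noindent\textbf{Keywords:} Anderson acceleration, global convergence, fixed point problem, preconditioning, superlinear convergence.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 65H10, 65B05, 47H09

\section{Introduction}
We study the fixed point problem
\[
\mbox{find } \bu\in\R^n \mbox{ with } \bu=G(\bu),
\]
for a Lipschitz continuous mapping $G:\R^n\to\R^n$. We write $F(\bu):=G(\bu)-\bu$ for the residual and $L$ for a Lipschitz constant of $F$ in the Euclidean norm $\|\cdot\|$. If $G$ is contractive with factor $c<1$, the Picard iteration $\bu_{k+1}=G(\bu_k)$ converges from every starting point with factor at most $c$. More generally, one can fix a matrix $P\in\R^{n\times n}$ and iterate the preconditioned mapping
\[
G_P(\bu):=\bu+PF(\bu).
\]
A good $P$ can make $G_P$ a strong contraction when $G$ is a weak one, or is not contractive at all. Such a matrix is rarely known in advance.

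Anderson acceleration (AA) \cite{anderson,walker} tries to gain speed from past iterates instead. With memory $m$ and $m_k=\min\{m,k\}$, pure AA($m$) sets
\begin{equation}\label{eq:pure}
\bu_{k+1}=\sum_{j=k-m_k}^{k}\alpha_jG(\bu_j),\qquad
\mbox{where $\alpha$ minimizes }\Big\|\sum_{j=k-m_k}^{k}\alpha_jF(\bu_j)\Big\|
\mbox{ subject to }\sum_j\alpha_j=1 .
\end{equation}
The case $m=\infty$ is called full memory. AA is a multisecant method \cite{eyert,fang}, and for affine $G$ its full-memory form is closely tied to GMRES \cite{walker}.

For nonlinear $G$, most of the theory is local. Toth and Kelley \cite{toth} proved $r$-linear convergence for smooth contractions under the hypothesis that the coefficients stay bounded. Evans et al.\ \cite{evans} and Pollock and Rebholz \cite{pollock} bounded the gain of a single step, the latter also for some noncontractive mappings. Bian et al.\ \cite{bck} treated a class of nonsmooth mappings, and Lerman and Zhang \cite{lerman} determined when a window improves on $c$ for affine contractions. The global picture for windows is largely negative. Mai and Johansson \cite{mai} found a scalar contraction on which AA(1) approaches a four-cycle. Quartz et al.\ \cite{quartz} recently showed that AA(1) converges globally when $c<(3+2\sqrt5)/11$ and that this threshold is sharp. They also showed that, for every finite $m\ge2$ and every $c\in(0,1)$, AA($m$) diverges on some smooth contraction with factor $c$.

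Global guarantees for all contractions have therefore come from restricting or supervising the Anderson step. Chen and Kelley \cite{chen} require nonnegative coefficients. Zhang et al.\ \cite{zhang}, Fu et al.\ \cite{fu} and Ouyang et al.\ \cite{ouyang} combine regularization with a safeguard that falls back on a basic iteration. Bian and Li \cite{bianli}, whose paper is our starting point, use a nonmonotone acceptance test that needs no knowledge of $c$. They prove global convergence with factor at most $c$ when $G$ is differentiable at the fixed point and the coefficients are bounded, and they prove that the residuals tend to zero for nonexpansive mappings. In these methods global convergence is inherited from the basic iteration, and the global rates, where available, do not improve on it. Outside AA, online learning gives stronger guarantees. Jiang and Mokhtari \cite{jiang} obtain global superlinear convergence for smooth strongly monotone equations, using a line search, an extragradient step and the monotonicity constant. Gao et al.\ \cite{gao} design gradient methods that compete with the best scaling matrix, using feedback from an objective function; see \cite{zgu} for splitting methods.

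Our main result is that AA with full memory and step-scaled columns globalizes itself, and that it accelerates while doing so. It evaluates $G$ once per iteration and accepts every step. For every positive regularization parameter and every starting point,
\begin{equation}\label{eq:intro}
\limsup_{k\to\infty}\|F(\bu_k)\|^{1/k}\ \le\ \inf_{P\in\R^{n\times n}}\operatorname{Lip}(G_P)
\end{equation}
whenever the right-hand side is less than one, and we give an explicit bound at every iteration. The choice $P=I$ covers all contractions, smooth or not. Other choices cover mappings for which the Picard iteration diverges. The convergence is $r$-superlinear if $G$ is continuously differentiable near the fixed point. The asymptotic statements also hold for pure AA($\infty$) with a minimum-norm choice among the minimizers in \eqref{eq:pure}, provided that no step is exactly zero. To our knowledge, these are the first global convergence results for AA on all nonlinear contractions that use neither a safeguard nor a constraint on the coefficients.

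The paper is arranged as follows. Section~\ref{sec:alg} states the algorithm and contains its analysis. Subsection~\ref{sec:identity} derives the determinant identity, and subsection~\ref{sec:global} proves \eqref{eq:intro}, superlinear convergence and the unregularized result. Subsection~\ref{sec:dimfree} treats dimension-free bounds, restarts and nonexpansive mappings. Subsection~\ref{sec:agnostic} gives weights for which the infimum in \eqref{eq:intro} also runs over all inner product norms. Section~\ref{sec:examples} applies the results to three examples.

\section{Full-Memory Anderson Acceleration Algorithm}\label{sec:alg}
We write $F_k=F(\bu_k)$, $\bd_k=\bu_{k+1}-\bu_k$ and $\by_k=F_{k+1}-F_k$, and we collect the history in
\[
D_k=[\bd_0,\dots,\bd_{k-1}],\qquad Y_k=[\by_0,\dots,\by_{k-1}].
\]
The method, called FullAA below, is Algorithm~\ref{alg:full}. It has a mixing parameter $\beta>0$, a regularization parameter $\lambda>0$, and a strategy $\mathcal S$ that assigns a weight to each column. Until subsection~\ref{sec:agnostic} we use the constant strategy
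\[
\mathcal S_1:\qquad \sigma_j=1\quad\mbox{for all }j\ge0 .
\]

\begin{algorithm}[htbp]
\caption{Full-Memory Anderson Algorithm (FullAA)}\label{alg:full}
\DontPrintSemicolon
\KwIn{$\bu_0\in\R^n$, $\beta>0$, $\lambda>0$, and a strategy $\mathcal S$.}
set $\bd_0=\beta F_0$, $\bu_1=\bu_0+\bd_0$ and $k=1$\;
\While{$F_k\ne0$}{
choose $\sigma_{k-1}>0$ by $\mathcal S$ and set $\omega_{k-1}=\sigma_{k-1}$\;
let $\br^k=(r^k_0,\dots,r^k_{k-1})^\top$ solve
\begin{equation}\label{eq:ls}
\min_{\br\in\R^k}\ \|F_k-Y_k\br\|^2+\lambda\sum\nolimits_{j=0}^{k-1}\frac{\|\bd_j\|^2}{\omega_j}\,r_j^2
\end{equation}
and set
\begin{equation}\label{eq:step}
\bd_k=\beta F_k-(D_k+\beta Y_k)\br^k;
\end{equation}
\If{$\bd_k=0$}{set $\omega_{k-1}=\big(1-(k+1)^{-2}\big)\sigma_{k-1}$ and recompute \eqref{eq:ls}--\eqref{eq:step}\;}
set $\bu_{k+1}=\bu_k+\bd_k$ and $k=k+1$\;
}
\end{algorithm}

\begin{remark}
For $\beta=1$, \eqref{eq:step} reads $\bu_{k+1}=G(\bu_k)-\sum_jr_j^k\big(G(\bu_{j+1})-G(\bu_j)\big)$. This is the usual difference form of AA, with a Tikhonov term as in \cite{fu,scieur}. The penalty is uniform once each column $\by_j$ has been divided by $\|\bd_j\|$. Weighted least-squares fits to all past secant pairs go back to Vanderbilt and Louie \cite{vanderbilt} and Johnson \cite{johnson}; see also \cite{bierlaire,eyert}. FullAA is a member of Johnson's family with particular weights. The conditional line only removes an exact zero, in the spirit of Powell's modification of Broyden's update \cite{more}, and it does not evaluate $G$. Since $\prod_{i\ge2}(1-i^{-2})=1/2$, we always have
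\begin{equation}\label{eq:half}
\omega_j\le\sigma_j,\qquad \prod_{j=0}^{k-1}\frac{\sigma_j}{\omega_j}\le2 .
\end{equation}
\end{remark}

If $F_k=0$ for some $k$, a fixed point has been found, so we assume from now on that $F_k\ne0$ for all $k$. For matrices, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ is the Frobenius norm and $\preceq$ is the semidefinite order. The letter $K$ denotes constants that do not depend on $k$ and may change from line to line.

\subsection{A determinant identity for the residual}\label{sec:identity}
We first put the algorithm in matrix form. Define
\begin{equation}\label{eq:PC}
w_j=\frac{\omega_j}{\|\bd_j\|^2},\qquad
C_k=\lambda I+\sum_{j<k}w_j\by_j\by_j^\top,\qquad
P_k=\Big(\lambda\beta I-\sum_{j<k}w_j\bd_j\by_j^\top\Big)C_k^{-1}.
\end{equation}

\begin{lemma}\label{lem:matrix}
FullAA is well defined, every $\bd_k$ is nonzero, and
\begin{equation}\label{eq:rec}
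\bd_k=P_kF_k,\qquad C_{k+1}=C_k+w_k\by_k\by_k^\top,\qquad P_{k+1}C_{k+1}=P_kC_k-w_k\bd_k\by_k^\top .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\operatorname{diag}(w_0,\dots,w_{k-1})$. The solution of \eqref{eq:ls} is
\[
\br^k=(Y_k^\top Y_k+\lambda W^{-1})^{-1}Y_k^\top F_k=WY_k^\top C_k^{-1}F_k .
\]
Substituting this in \eqref{eq:step} and using $Y_kWY_k^\top=C_k-\lambda I$ gives $\bd_k=P_kF_k$. The other two relations in \eqref{eq:rec} are immediate from \eqref{eq:PC}. With $\bg_k:=w_kC_{k+1}^{-1}\by_k$, they imply
\begin{equation}\label{eq:rankone}
P_{k+1}=P_k-(\bd_k+P_k\by_k)\bg_k^\top .
\end{equation}
Since $\bd_k+P_k\by_k=P_kF_{k+1}$, this says that $P_{k+1}=P_k(I-F_{k+1}\bg_k^\top)$. Hence
\begin{equation}\label{eq:theta}
\bd_{k+1}=\theta_kP_kF_{k+1},\qquad \det P_{k+1}=\theta_k\det P_k,\qquad\mbox{where }\theta_k:=1-\bg_k^\top F_{k+1}.
\end{equation}
By the Sherman--Morrison formula,
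\[
\theta_k=\frac{1-w_k\by_k^\top C_k^{-1}F_k}{1+w_k\by_k^\top C_k^{-1}\by_k},
\]
which vanishes for at most one value of $w_k$. Suppose that $P_k$ is nonsingular, as $P_0=\beta I$ is. Then $\bd_{k+1}=0$ exactly when $\theta_k=0$, and in that case the conditional line changes $w_k$. So the final $\theta_k$ is nonzero, $P_{k+1}$ is nonsingular and $\bd_{k+1}\ne0$. Induction completes the proof.
\end{proof}

Formula \eqref{eq:rankone} also shows that FullAA can be run with two $n\times n$ matrices and $O(n^2)$ operations per step, however long the history is.

The matrix $P_k$ is the ridge regression fit of the relations $\bd_j+P\by_j\approx0$. It can come arbitrarily close to a singular matrix, so a short step need not mean a small residual. The next proposition overcomes this. The factor $\theta_k$, which we cannot control, multiplies the step and the determinant alike in \eqref{eq:theta}, and it cancels from their quotient. For a positive definite $M\in\R^{n\times n}$, let $\pi(M)$ be the product of its $n-1$ largest eigenvalues, with $\pi(M)=1$ if $n=1$.

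\begin{proposition}\label{prop:key}
Let $P_0$ be nonsingular and $C_0$ symmetric positive definite. Suppose that \eqref{eq:rec} holds with $w_j>0$, $\by_j=F_{j+1}-F_j$ and $\bd_j\ne0$ for all $j$. Put $\omega_j=w_j\|\bd_j\|^2$ and
\begin{equation}\label{eq:defs}
\bz_j=\frac{\bd_j}{\|\bd_j\|},\qquad M_j=P_jC_jP_j^\top,\qquad
q_j=w_j\|P_jF_{j+1}\|^2\,\frac{\det C_j}{\det C_{j+1}} .
\end{equation}
Then, for every $k\ge1$ and every $P\in\R^{n\times n}$,
\begin{align}
M_k&=M_0+\sum_{j<k}\big(\omega_j\bz_j\bz_j^\top-q_j\bz_{j+1}\bz_{j+1}^\top\big),\label{eq:M}\\
\sum_{j<k}q_j\bz_{j+1}\bz_{j+1}^\top&\preceq(P-P_0)C_0(P-P_0)^\top+\sum_{j<k}w_j(\bd_j+P\by_j)(\bd_j+P\by_j)^\top,\label{eq:regret}\\
\frac{\|\bd_k\|^2}{\det M_k}&=\frac{\|\bd_0\|^2}{\det M_0}\prod_{j<k}\frac{q_j}{\omega_j},\label{eq:det}\\
\|F_k\|^2&\le\|C_k\|\,\pi(M_k)\,\frac{\|\bd_0\|^2}{\det M_0}\prod_{j<k}\frac{q_j}{\omega_j}.\label{eq:res}
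\end{align}
\end{proposition}

\begin{proof}
Relations \eqref{eq:rankone} and \eqref{eq:theta} use only \eqref{eq:rec}. As $\bd_{j+1}\ne0$, we have $\theta_j\ne0$, so each $P_j$ is nonsingular and each $M_j$ is positive definite. Put
\[
\be_j=P_jF_{j+1}=\bd_j+P_j\by_j,\qquad \ell_j=\bg_j^\top\by_j .
\]
The matrix determinant lemma, applied to $C_j=C_{j+1}-w_j\by_j\by_j^\top$, gives $1-\ell_j=\det C_j/\det C_{j+1}$. Since $\bd_{j+1}=\theta_j\be_j$, it follows that
\begin{equation}\label{eq:qe}
q_j=w_j(1-\ell_j)\|\be_j\|^2>0,\qquad q_j\bz_{j+1}\bz_{j+1}^\top=w_j(1-\ell_j)\be_j\be_j^\top .
\end{equation}

\textbf{Step 1:} Proof of \eqref{eq:M}. We expand $M_{j+1}=(P_j-\be_j\bg_j^\top)C_{j+1}(P_j-\be_j\bg_j^\top)^\top$, using $C_{j+1}\bg_j=w_j\by_j$ and $P_j\by_j=\be_j-\bd_j$:
\begin{align*}
M_{j+1}-M_j&=w_j\big[(\be_j-\bd_j)(\be_j-\bd_j)^\top-(\be_j-\bd_j)\be_j^\top-\be_j(\be_j-\bd_j)^\top+\ell_j\be_j\be_j^\top\big]\\
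&=w_j\bd_j\bd_j^\top-w_j(1-\ell_j)\be_j\be_j^\top .
\end{align*}
Summing over $j$ and using \eqref{eq:qe} gives \eqref{eq:M}.

\textbf{Step 2:} Proof of \eqref{eq:regret}. Let
\[
N_j=(P-P_j)C_j(P-P_j)^\top=PC_jP^\top-P(P_jC_j)^\top-(P_jC_j)P^\top+M_j .
\]
By \eqref{eq:rec} and Step 1,
\[
N_{j+1}-N_j=w_j(\bd_j+P\by_j)(\bd_j+P\by_j)^\top-q_j\bz_{j+1}\bz_{j+1}^\top .
\]
We sum over $j<k$ and use $N_k\succeq0$.

\textbf{Step 3:} Proof of \eqref{eq:det}. By \eqref{eq:theta} and \eqref{eq:qe},
\[
\frac{\det M_{j+1}}{\det M_j}=\frac{\theta_j^2}{1-\ell_j},\qquad
\frac{\|\bd_{j+1}\|^2}{\|\bd_j\|^2}=\frac{\theta_j^2\|\be_j\|^2}{\|\bd_j\|^2}=\frac{\theta_j^2}{1-\ell_j}\cdot\frac{q_j}{\omega_j}.
\]
We divide the second relation by the first and multiply over $j<k$.

\textbf{Step 4:} Proof of \eqref{eq:res}. Since $\bd_k=P_kF_k$ and the smallest eigenvalue of $M_k$ is $\det M_k/\pi(M_k)$,
\[
\frac{\|F_k\|^2}{\|C_k\|}\le F_k^\top C_k^{-1}F_k=\bd_k^\top M_k^{-1}\bd_k\le\pi(M_k)\frac{\|\bd_k\|^2}{\det M_k}.
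\]
Now \eqref{eq:det} gives \eqref{eq:res}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:regret} is a matrix form of the standard loss bound for online ridge regression \cite{azoury,vovk}. Determinants have long served as potentials for quasi-Newton methods \cite{byrd}, and the passage from a cumulative loss to a linear rate through the arithmetic--geometric mean inequality is used in \cite{gao,jiang}. What Proposition~\ref{prop:key} adds is the link \eqref{eq:det}--\eqref{eq:res} between the regression loss and the true residual. It needs no lower bound on the singular values of $P_k$ and no assumption on $G$.
\end{remark}

For FullAA we have $P_0=\beta I$, $C_0=\lambda I$ and $M_0=\mu I$ with $\mu:=\lambda\beta^2$. Thus \eqref{eq:res} becomes
\begin{equation}\label{eq:res2}
\|F_k\|^2\le\frac{\|C_k\|}{\lambda}\,\pi(M_k/\mu)\,\|F_0\|^2\prod_{j<k}\frac{q_j}{\omega_j}.
\end{equation}

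\begin{lemma}\label{lem:master}
For $P\in\R^{n\times n}$ and $k\ge1$, let
\[
E_k(P)=\frac1k\Big(\lambda\|P-\beta I\|_F^2+\sum_{j<k}\frac{\|\bd_j+P\by_j\|^2}{\|\bd_j\|^2}\Big).
\]
Then FullAA with strategy $\mathcal S_1$ satisfies
\begin{align}
\|F_k\|^2&\le2\Big(1+\frac{kL^2}{\lambda}\Big)\Big(1+\frac{k}{n\mu}\Big)^nE_k(P)^k\,\|F_0\|^2,\label{eq:masterF}\\
\|\bd_k\|^2&\le2\Big(1+\frac{k}{n\mu}\Big)^nE_k(P)^k\,\|\bd_0\|^2.\label{eq:masterd}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar q=\frac1k\sum_{j<k}q_j$. Take the trace in \eqref{eq:regret} and use $\omega_j\le1$. Together with \eqref{eq:half} and the arithmetic--geometric mean inequality, this gives
\begin{equation}\label{eq:qbar}
\bar q\le E_k(P),\qquad \prod_{j<k}\frac{q_j}{\omega_j}\le2\bar q^{\,k}.
\end{equation}
By \eqref{eq:M}, $M_k/\mu\preceq S:=I+\mu^{-1}\sum_{j<k}\bz_j\bz_j^\top$. The eigenvalues of $S$ are at least $1$ and their sum is $n+k/\mu$. Hence both $\pi(M_k/\mu)$ and $\det(M_k/\mu)$ are at most $\det S\le(1+k/(n\mu))^n$. Finally, $\|\by_j\|\le L\|\bd_j\|$ gives $\|C_k\|\le\lambda+kL^2$. The two estimates now follow from \eqref{eq:res2} and \eqref{eq:det}.
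\end{proof}

\subsection{Global convergence for contractive and preconditionable mappings}\label{sec:global}

\subsubsection{Global $r$-linear convergence}
Our only structural hypothesis is that some preconditioned Picard iteration is a contraction.

\begin{assumption}\label{ass:P}
There exist $P\in\R^{n\times n}$ and $\rho\in[0,1)$ such that
\[
\|G_P(\bu)-G_P(\bv)\|\le\rho\|\bu-\bv\|,\qquad\forall\,\bu,\bv\in\R^n .
\]
\end{assumption}

\begin{remark}\label{rem:class}
The algorithm uses neither $P$ nor $\rho$. Every contraction satisfies the assumption with $P=I$ and $\rho=c$. More generally, it holds as soon as $-BF$ is strongly monotone for some matrix $B$. Indeed, write $\bd=\bu-\bv$ and $\by=F(\bu)-F(\bv)$. If $\bd^\top B\by\le-a\|\bd\|^2$ with $a>0$, then
\[
\|\bd+tB\by\|^2\le(1-2ta+t^2\|B\|^2L^2)\|\bd\|^2,
\]
so $P=tB$ works for small $t>0$. In particular, the assumption holds if some $G_{P'}$ is contractive with factor $\rho'$ in a norm $\|\bu\|_Q=(\bu^\top Q\bu)^{1/2}$ with $Q$ positive definite, because then $\bd^\top QP'\by\le-(1-\rho')\|\bd\|_Q^2$.
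\end{remark}

\begin{theorem}\label{thm:global}
Suppose that Assumption~\ref{ass:P} holds. Then $G$ has a unique fixed point $\bu^*$. For every $\bu_0\in\R^n$, $\beta>0$ and $\lambda>0$, the sequence generated by FullAA with strategy $\mathcal S_1$ satisfies
\begin{equation}\label{eq:explicit}
\|F_k\|^2\le2\Big(1+\frac{kL^2}{\lambda}\Big)\Big(1+\frac{k}{n\lambda\beta^2}\Big)^n\Big(\rho^2+\frac{\lambda\|P-\beta I\|_F^2}{k}\Big)^k\|F_0\|^2
\end{equation}
for all $k\ge1$. Consequently $\bu_k\to\bu^*$, and
\[
\limsup_{k\to\infty}\|F(\bu_k)\|^{1/k}\le\rho,\qquad \limsup_{k\to\infty}\|\bu_k-\bu^*\|^{1/k}\le\rho .
\]
\end{theorem}

\begin{proof}
By the Banach fixed point theorem, the mapping $PF=G_P-I$ is onto. So $P$ is nonsingular, and $G$ and $G_P$ have the same fixed points. There is exactly one, $\bu^*$, and
\begin{equation}\label{eq:error}
(1-\rho)\|\bu-\bu^*\|\le\|P\|\,\|F(\bu)\|,\qquad\forall\,\bu\in\R^n .
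\end{equation}
Since $\bd_j+P\by_j=G_P(\bu_{j+1})-G_P(\bu_j)$, we have $E_k(P)\le\rho^2+\lambda\|P-\beta I\|_F^2/k$. Then \eqref{eq:masterF} gives \eqref{eq:explicit}. The factors in front of the $k$th power are polynomial in $k$, so taking roots and using \eqref{eq:error} yields the remaining claims.
\end{proof}

\begin{remark}
The theorem holds for every admissible pair $(P,\rho)$, which proves \eqref{eq:intro}. For $P=I$ it gives the factor $c$ of \cite{bianli} without an acceptance test, differentiability or a coefficient bound. The price is that the history is kept, whereas \cite{bianli} works with a sliding window. The residuals need not decrease monotonically. For large $n$ and small $\lambda$, \eqref{eq:explicit} allows a long transient; Theorem~\ref{thm:dimfree} removes the dependence on $n$ for $\lambda\ge1$.
\end{remark}

\subsubsection{Superlinear convergence}
Lemma~\ref{lem:master} holds for all $P$ at once. Once the iterates converge, we may therefore compare them with the Newton preconditioner. The same comparison gives local convergence without Assumption~\ref{ass:P}.

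\begin{theorem}\label{thm:super}
Let $\bu^*$ be a fixed point near which $G$ is continuously differentiable, and let $\{\bu_k\}$ be generated by FullAA with strategy $\mathcal S_1$ and any $\beta,\lambda>0$. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(i)] Assumption~\ref{ass:P} holds, and $\bu_0$ is arbitrary;
\item[(ii)] $F'(\bu^*)$ is nonsingular, and $\bu_0$ is sufficiently close to $\bu^*$.
\end{itemize}
Then $\|F_k\|^{1/k}\to0$ and $\|\bu_k-\bu^*\|^{1/k}\to0$. If $G'$ is Lipschitz continuous near $\bu^*$, then $\|F_k\|\le(K/k)^{k/2}\|F_0\|$ for some $K$ and all $k\ge1$.
\end{theorem}

\begin{proof}
In case (i), $\|I+PF'(\bu^*)\|\le\rho<1$, so $F'(\bu^*)$ is nonsingular in both cases. Put $P_*=-F'(\bu^*)^{-1}$. Let $\mathcal B$ be a closed ball of radius $R$ about $\bu^*$ on which $\|I+P_*F'(\bu)\|\le1/2$. On $\mathcal B$, the mapping $G_{P_*}$ has Lipschitz constant $1/2$, and hence
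\begin{equation}\label{eq:localerror}
\|\bu-\bu^*\|\le2\|P_*\|\,\|F(\bu)\| .
\end{equation}

\textbf{Step 1:} The iterates converge $r$-linearly to $\bu^*$. In case (i) this is Theorem~\ref{thm:global}. In case (ii), suppose that $\bu_0,\dots,\bu_k\in\mathcal B$ with $k\ge1$. Then
\[
E_k(P_*)\le\epsilon_k:=\tfrac14+\lambda\|P_*-\beta I\|_F^2/k ,
\]
and \eqref{eq:masterd} gives $\|\bd_k\|\le b_k\|\bd_0\|$, where $b_k^2=2(1+k/(n\mu))^n\epsilon_k^k$. Set $b_0=1$. The sum $b=\sum_{k\ge0}b_k$ is finite and does not depend on $\bu_0$. Also $\|\bd_0\|\le\beta L\|\bu_0-\bu^*\|$. So, if $(1+b\beta L)\|\bu_0-\bu^*\|\le R$, induction shows that every iterate lies in $\mathcal B$. The claim then follows from \eqref{eq:masterF} and \eqref{eq:localerror}.

\textbf{Step 2:} The convergence is superlinear. For large $j$, the segment $[\bu_j,\bu_{j+1}]$ lies in $\mathcal B$, and
\begin{equation}\label{eq:loss}
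\frac{\|\bd_j+P_*\by_j\|}{\|\bd_j\|}\le\max_{\bu\in[\bu_j,\bu_{j+1}]}\|I+P_*F'(\bu)\|\to0 .
\end{equation}
Hence $E_k(P_*)\to0$, and \eqref{eq:masterF} and \eqref{eq:localerror} give the first two claims. If $G'$ is Lipschitz continuous near $\bu^*$, the right-hand side of \eqref{eq:loss} is square summable by Step 1. Then $E_k(P_*)\le K/k$, and \eqref{eq:masterF} gives the last claim.
\end{proof}

\begin{remark}
Case (ii) puts no restriction on the size of $G'(\bu^*)$, and $\beta I$ need not be close to $P_*$. It therefore applies to fixed points that repel the Picard iteration. Its proof uses $G$ only on $\mathcal B$.
\end{remark}

\subsubsection{Pure Anderson acceleration}
We now take $\lambda=0$ and omit the conditional line of Algorithm~\ref{alg:full}. Among the minimizers of $\|F_k-Y_k\br\|$, we let $\br^k$ be the one with the smallest value of $\sum_j\|\bd_j\|^2r_j^2$. For $\beta=1$ this is exactly \eqref{eq:pure} with $m=\infty$. The scaling only selects a minimizer when there is more than one.

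\begin{theorem}\label{thm:pure}
Suppose that Assumption~\ref{ass:P} holds, and let $\{\bu_k\}$ be generated by this method from any $\bu_0$ with any $\beta>0$. If $\bd_k\ne0$ for all $k$, then $\bu_k\to\bu^*$ and $\limsup_{k\to\infty}\|F_k\|^{1/k}\le\rho$. If, in addition, $G$ is continuously differentiable near $\bu^*$, then $\|F_k\|^{1/k}\to0$.
\end{theorem}

\begin{proof}
Let $w_j=\|\bd_j\|^{-2}$, $W_k=\operatorname{diag}(w_0,\dots,w_{k-1})$ and $\bar C_k=Y_kW_kY_k^\top$. The selected minimizer is $\br^k=W_kY_k^\top\bar C_k^+F_k$, where ${}^+$ denotes the pseudoinverse. So $\bd_k=P_kF_k$ with $P_0=\beta I$ and
\[
P_k=\beta I-(D_k+\beta Y_k)W_kY_k^\top\bar C_k^+ .
\]

\textbf{Step 1:} Every $P_k$ is nonsingular. Keep the data $\bd_j,\by_j,w_j$ fixed and form the matrices \eqref{eq:PC} with a parameter $\lambda>0$. They satisfy \eqref{eq:rankone}, since that relation does not depend on how the data were produced, and they tend to the present $P_k$ as $\lambda\downarrow0$. Because $\by_k$ lies in the range of $\bar C_{k+1}$, the vector $\bg_k$ tends to $w_k\bar C_{k+1}^+\by_k$. Thus \eqref{eq:rankone}, and with it \eqref{eq:theta}, holds in the limit. As $\bd_{k+1}\ne0$, we get $\theta_k\ne0$ for all $k$.

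\textbf{Step 2:} Reduction to Proposition~\ref{prop:key}. The ranges of the matrices $\bar C_k$ are nested, so they coincide for all $k\ge k_0$, for some $k_0\ge1$. Let $\Pi$ be the orthogonal projector onto the orthogonal complement of this common range, and put $C_k=\bar C_k+\Pi$. For $k\ge k_0$, the matrix $C_k$ is positive definite and
\[
P_kC_k=\beta\Pi-D_kW_kY_k^\top .
\]
Hence \eqref{eq:rec} holds for $k\ge k_0$, and Proposition~\ref{prop:key} applies with initial index $k_0$ and $\omega_j=1$. We have $\|C_k\|\le Kk$, and $\|M_k\|\le Kk$ by \eqref{eq:M}. So \eqref{eq:res} and the trace of \eqref{eq:regret} give, for every fixed matrix $\tilde P$ and all $k>k_0$,
\[
\|F_k\|^2\le Kk^n\bigg[\frac1{k-k_0}\Big(K+\sum_{j=k_0}^{k-1}\frac{\|\bd_j+\tilde P\by_j\|^2}{\|\bd_j\|^2}\Big)\bigg]^{k-k_0}.
\]
With $\tilde P=P$, this and \eqref{eq:error} prove the first claim. With $\tilde P=P_*$, this and \eqref{eq:loss} prove the second.
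\end{proof}

\begin{remark}
The hypothesis $\bd_k\ne0$ corresponds to the nonstagnation hypothesis in the comparison of AA with GMRES \cite{walker}, and it cannot be dropped under Assumption~\ref{ass:P}. If $F$ is the rotation of the plane by a right angle, then $\by_0\perp F_0$ and $\bd_1=0$. Apart from such exact stagnation, full memory excludes the cycling and divergence that windows show in \cite{mai,quartz}.
\end{remark}

\subsection{Dimension-free bounds, restarts and nonexpansive mappings}\label{sec:dimfree}
The proof of Lemma~\ref{lem:master} discarded the negative terms in \eqref{eq:M}. Keeping them gives a bound that is independent of $n$, with a parameter that is independent of $c$.

\begin{theorem}\label{thm:dimfree}
Let $G$ be contractive with factor $c<1$, and let $\beta=1$ and $\lambda\ge1$. Then $c^2e^{(1-c^2)/\lambda}<1$, and FullAA with strategy $\mathcal S_1$ satisfies
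\begin{equation}\label{eq:dimfree}
\|F_k\|^2\le2e\Big(1+\frac{4k}{\lambda}\Big)\Big(c^2e^{(1-c^2)/\lambda}\Big)^k\|F_0\|^2,\qquad\forall\,k\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Here $\mu=\lambda$, we may take $L=2$, and $\bar q\le E_k(I)\le c^2$ by \eqref{eq:qbar}. Let $0<x_1\le\dots\le x_n$ be the eigenvalues of $M_k/\lambda$. The trace of \eqref{eq:M} gives $\sum_i(x_i-1)\le k(1-\bar q)/\lambda$. Since $x\le e^{x-1}$,
\[
\pi(M_k/\lambda)\le\exp\Big(\sum_{i\ge2}(x_i-1)\Big)\le\exp\Big(1+\frac{k(1-\bar q)}{\lambda}\Big).
\]
Then \eqref{eq:res2} and \eqref{eq:qbar} yield
\[
\|F_k\|^2\le2e(1+4k/\lambda)\,h(\bar q)^k\|F_0\|^2,\qquad h(t):=te^{(1-t)/\lambda}.
\]
For $\lambda\ge1$, the function $h$ is strictly increasing on $[0,1]$, and $h(1)=1$. Hence $h(\bar q)\le h(c^2)<1$.
\end{proof}

The theorem holds in any real Hilbert space, because the proof of \eqref{eq:dimfree} takes place in the span of $F_0,\dots,F_k$. For $\lambda=2$, the inequality $c^2\le e^{c^2-1}$ turns \eqref{eq:dimfree} into
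\begin{equation}\label{eq:lam2}
\|F_k\|^2\le2e(1+2k)\,e^{-(1-c^2)k/2}\|F_0\|^2 .
\end{equation}
The constants in \eqref{eq:explicit} and \eqref{eq:lam2} do not depend on $\bu_0$, so finite memory suffices if the method is restarted.

\begin{corollary}\label{cor:restart}
Restart FullAA with strategy $\mathcal S_1$ from the current iterate after every $m$ steps.
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:P}, for all $\beta,\lambda>0$ and $\eta\in(\rho,1)$, there is an $m_0$ such that, for every $m\ge m_0$, the method converges from every starting point with $r$-linear factor at most $\eta$.
\item[(ii)] Let $G$ be contractive with factor $c$, and let $\beta=1$ and $\lambda=2$. If $m\ge x\log x$ with $x=8/(1-c^2)$, the method converges $r$-linearly from every starting point, in every dimension.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Gamma_k^2$ be the coefficient of $\|F_0\|^2$ in \eqref{eq:explicit} for (i), and in \eqref{eq:lam2} for (ii). One cycle multiplies the residual norm by at most $\Gamma_m$, and within a cycle the norm grows by a factor of at most $\max_{1\le k\le m}\Gamma_k$. So the $r$-linear factor is at most $\Gamma_m^{1/m}$. In (i), $\Gamma_m^{1/m}\to\rho$. In (ii), $\Gamma_m^2\le6em\,e^{-4m/x}$. This bound decreases for $m\ge x/4$, and at $m=x\log x$ it equals $6ex^{-3}\log x$, which is less than $1$ because $x\ge8$.
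\end{proof}

For nonexpansive mappings, we apply FullAA to the classical contractive approximation anchored at $\bu_0$.

\begin{corollary}\label{cor:nonexp}
Let $G$ be nonexpansive with a fixed point $\bu^*$. Let $N\ge20$ and $\varepsilon=6\log N/N$. Apply $N$ steps of FullAA, with strategy $\mathcal S_1$, $\beta=1$ and $\lambda=2$, to $G^\varepsilon(\bu)=\varepsilon\bu_0+(1-\varepsilon)G(\bu)$. Then
\[
\|F(\bu_N)\|\le\frac{14+12\log N}{N}\,\|\bu_0-\bu^*\| .
\]
\end{corollary}

\begin{proof}
Put $R=\|\bu_0-\bu^*\|$ and $F^\varepsilon=G^\varepsilon-I$. The mapping $G^\varepsilon$ is contractive with factor $c=1-\varepsilon\in(0,1)$. Its fixed point $\bu^\varepsilon$ satisfies $\|\bu^\varepsilon-\bu^*\|\le\varepsilon R+(1-\varepsilon)\|\bu^\varepsilon-\bu^*\|$, so $\|\bu^\varepsilon-\bu^*\|\le R$. For every $\bu$ we have $\varepsilon\|\bu-\bu^\varepsilon\|\le\|F^\varepsilon(\bu)\|$ and $F(\bu)=F^\varepsilon(\bu)+\varepsilon(G(\bu)-\bu_0)$. Therefore
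\[
\|F(\bu)\|\le\|F^\varepsilon(\bu)\|+\varepsilon\big(\|\bu-\bu^\varepsilon\|+2R\big)\le2\|F^\varepsilon(\bu)\|+2\varepsilon R .
\]
Since $1-c^2\ge\varepsilon$ and $\|F^\varepsilon(\bu_0)\|\le2R$, \eqref{eq:lam2} gives
\[
\|F^\varepsilon(\bu_N)\|^2\le8e(1+2N)N^{-3}R^2\le(7R/N)^2 .
\]
Combining the two estimates proves the claim. If the run stops early at $\bu^\varepsilon$, we set $\bu_N=\bu^\varepsilon$, and the same bound holds.
\end{proof}

This is within a logarithmic factor of the $O(1/N)$ rate of the Halpern iteration \cite{lieder}. We make no claim about FullAA on a merely nonexpansive mapping without the anchor.

\subsection{A norm-agnostic strategy}\label{sec:agnostic}
Many mappings are contractive in an energy norm, while the least-squares problem is solved in the Euclidean norm. By Remark~\ref{rem:class}, strategy $\mathcal S_1$ still converges in this situation, but the factor in Theorem~\ref{thm:global} may be much larger than the one in the energy norm. We now remove this loss. Define
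\[
\rho^*(G)=\inf_{P,\,Q}\ \sup_{\bu\ne\bv}\frac{\|G_P(\bu)-G_P(\bv)\|_Q}{\|\bu-\bv\|_Q},
\]
where $P$ runs over all matrices and $Q$ over all symmetric positive definite matrices. This number does not change under invertible linear transformations of the unknowns or of the equations $F=0$. With $q_j$ from \eqref{eq:defs}, consider
\[
\mathcal S_2:\qquad \sigma_0=1,\qquad \sigma_j=q_{j-1}^{\,p_j/(1+p_j)},\quad p_j=\sqrt{\log(j+1)}\quad(j\ge1).
\]
The number $q_{j-1}$ is determined by $F_0,\dots,F_j$ and $\omega_0,\dots,\omega_{j-1}$, so the rule needs no extra evaluation of $G$.

\begin{theorem}\label{thm:agnostic}
Suppose that $\rho^*(G)<1$. For every $\bu_0$ and all $\beta,\lambda>0$, FullAA with strategy $\mathcal S_2$ converges to the unique fixed point $\bu^*$, and
\[
\limsup_{k\to\infty}\|F_k\|^{1/k}\le\rho^*(G).
\]
If $G$ is continuously differentiable near $\bu^*$, then $\|F_k\|^{1/k}\to0$.
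\end{theorem}

\begin{proof}
Suppose that $P$, $Q$ and $\rho\in(0,1)$ satisfy
\begin{equation}\label{eq:eventual}
\|\bd_j+P\by_j\|_Q\le\rho\|\bd_j\|_Q\qquad\mbox{for all large }j .
\end{equation}
Steps 1--3 show that $\limsup_k\|F_k\|^{1/k}\le\rho$. Scale $Q$ so that $I\preceq Q\preceq\kappa I$, and put
\[
a_j=\bz_j^\top Q\bz_j\in[1,\kappa],\qquad s_j=q_{j-1}^{1/(1+p_j)} .
\]
For $j\ge1$ we then have $\sigma_j=s_j^{p_j}$ and $q_{j-1}=s_j\sigma_j$. We write $t_+=\max\{t,0\}$.

\textbf{Step 1:} A weighted bound. Multiply \eqref{eq:regret} by $Q$ and take the trace. By \eqref{eq:eventual} and $\omega_j\le\sigma_j$,
\[
\sum_{j=1}^ka_js_j\sigma_j\le K+\rho^2\sum_{j=1}^ka_j\sigma_j,\qquad\mbox{that is,}\qquad\sum_{j=1}^ka_j\sigma_j(s_j-\rho^2)\le K .
\]
A negative term in the last sum has $s_j<\rho^2$, so its absolute value is at most $\kappa\rho^{2p_j}$. Hence
\begin{equation}\label{eq:Bk}
\sum_{j=1}^k\sigma_j(s_j-\rho^2)_+\le B_k:=K+\kappa\sum_{j=1}^k\rho^{2p_j}.
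\end{equation}
If $s_j\le1$, then $\sigma_j\le1$. If $s_j>1$, then $\sigma_j\le\sigma_j(s_j-\rho^2)/(1-\rho^2)$. So \eqref{eq:Bk} also gives
\begin{equation}\label{eq:sumsigma}
\sum_{j=0}^k\sigma_j=O(k).
\end{equation}

\textbf{Step 2:} The geometric mean of the $s_j$. Fix $\eta\in(\rho,1)$, and choose $\delta\in(0,1)$ with $\rho^\delta<\eta$. If $j\le k$ and $s_j>\eta^2$, then $\sigma_j\ge\eta^{2p_k}$. Thus \eqref{eq:Bk} implies
\[
\sum_{j=1}^k(s_j-\eta^2)_+\le\eta^{-2p_k}B_k .
\]
We have $p_j\ge\delta p_k$ whenever $j+1\ge(k+1)^{\delta^2}$, and therefore
\[
\eta^{-2p_k}B_k\le\eta^{-2p_k}\big(K+\kappa(k+1)^{\delta^2}\big)+\kappa k\,(\rho^\delta/\eta)^{2p_k}.
\]
The right-hand side is $o(k)$, because $\eta^{-2p_k}=k^{o(1)}$ and $p_k\to\infty$. Since $\log s\le\log\eta^2+\eta^{-2}(s-\eta^2)_+$ for $s>0$, we obtain
\begin{equation}\label{eq:prods}
\prod_{j=1}^ks_j\le\eta^{2k}e^{o(k)} .
\end{equation}

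\textbf{Step 3:} The residual. By \eqref{eq:half} and $q_{j-1}=s_j\sigma_j$,
\[
\prod_{j<k}\frac{q_j}{\omega_j}\le2\sigma_k\prod_{j=1}^ks_j .
\]
By \eqref{eq:sumsigma}, \eqref{eq:PC} and \eqref{eq:M}, each of $\sigma_k$, $\|C_k\|$ and $\|M_k\|$ is $O(k)$. Then \eqref{eq:res} and \eqref{eq:prods} give $\|F_k\|^2\le Kk^{n+1}\eta^{2k}e^{o(k)}$. Letting $\eta\downarrow\rho$ proves the claim.

\textbf{Step 4:} Choice of $P$ and $Q$. For every $\rho\in(\rho^*(G),1)$, some pair $(P,Q)$ satisfies \eqref{eq:eventual} for all $j$. This gives the bound $\rho^*(G)$. By Remark~\ref{rem:class}, Assumption~\ref{ass:P} holds, so the fixed point is unique and $\bu_k\to\bu^*$ by \eqref{eq:error}. In the differentiable case, \eqref{eq:loss} shows that \eqref{eq:eventual} holds with $P=P_*$, $Q=I$ and every $\rho\in(0,1)$.
\end{proof}

\section{Examples}\label{sec:examples}
The following examples are consequences of the theorems above; we report no computations.

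\subsection{A cycling example for AA(1)}
The scalar mapping of \cite{mai}, which also underlies the first experiment in \cite{bianli}, has
\[
F(t)=-t\quad\mbox{for }|t|\le1,\qquad F(t)=-\frac{t+249\operatorname{sign}(t)}{250}\quad\mbox{for }|t|>1 .
\]
It is contractive with $c=249/250$, and AA(1) approaches a four-cycle from an interval of starting points. Write $\by_j=-\xi_j\bd_j$, so that $\xi_j\in[1/250,1]$. The pure method of Theorem~\ref{thm:pure} has
\[
P_k=\frac{\sum_{j<k}\xi_j}{\sum_{j<k}\xi_j^2}>0\qquad(k\ge1),
\]
so it never stagnates. It therefore converges $r$-superlinearly from every starting point, and so does FullAA for every $\lambda>0$. By Theorem~\ref{thm:super}, FullAA also converges globally and $r$-superlinearly on the smooth contractions of \cite{quartz} on which AA($m$) diverges.

\subsection{Elastic net regression}
Consider the proximal gradient mapping for the elastic net, with a positive quadratic penalty and a step size for which it is contractive \cite[Section~3.2]{bianli}. This mapping is piecewise affine. Theorem~\ref{thm:global} gives global convergence with factor at most $c$, also when the solution lies on a kink. If no argument of the soft-thresholding operator has absolute value equal to the threshold at $\bu^*$, the mapping is affine near $\bu^*$. Theorem~\ref{thm:super} then gives $\|F_k\|\le(K/k)^{k/2}\|F_0\|$ from every starting point.

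\subsection{A nonsmooth and noncontractive equation}
Let $F(\bu)=\bb-A\bu+|\bu|$, with the absolute value taken componentwise and $\|A^{-1}\|\le1/2$. Suppose that $A$ has real eigenvalues of both signs. Then no scalar $\beta$ makes $I+\beta F$ contractive, because
\[
\operatorname{Lip}(I+\beta F)\ge\max_\pm\|I-\beta A\pm\beta I\|\ge\|I-\beta A\|\ge1 .
\]
However, Assumption~\ref{ass:P} holds with $P=A^{-1}$ and $\rho=1/2$, and $\|P-I\|_F^2\le9n/4$. For $\beta=\lambda=1$, \eqref{eq:explicit} gives
\[
\|F_k\|^2\le2\big(1+k(1+\|A\|)^2\big)\,e^{9n}\,(e/4)^k\,\|F_0\|^2 .
\]
So FullAA reduces the residual by a factor $\varepsilon$ within $O\big(n+\log\|A\|+\log(1/\varepsilon)\big)$ evaluations, from every starting point. It has no access to $A$ other than through $F$, and the conditioning of $A$ enters only through a logarithm.

\section{Conclusion}
With full memory and step-scaled regularization, Anderson acceleration converges globally without an acceptance test. Its $r$-linear factor is at most the contraction factor of every linearly preconditioned Picard iteration, and the convergence is superlinear when the mapping is continuously differentiable near the solution. The asymptotic results persist without regularization unless the method stagnates exactly. Restarted versions converge with finite memory, and a second weighting rule makes the factor independent of the inner product in which the mapping contracts. Our analysis assumes exact arithmetic and does not cover sliding windows, since deleting a column destroys the product structure behind \eqref{eq:theta}. We leave open whether a sliding window that is long enough, in terms of $n$, $c$ and $\lambda$, also converges globally.

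\end{document}
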